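\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\XX}{\mathbb X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\sT}{\mathsf T}
\newcommand{\II}{\mathbf 1}
\DeclareMathOperator{\Frag}{Frag}
\DeclareMathOperator{\Coal}{Coal}
\DeclareMathOperator{\CoalFrag}{CoalFrag}
\DeclareMathOperator{\diam}{diam}
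\DeclareMathOperator{\spl}{sp}

\title{Dynamical percolation on critical multiplicative graphs:\\ scaling limit at all levels and Feller property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rossignol proved that dynamical percolation on the critical Erd\H{o}s--R\'enyi graph, run at rate $n^{-1/3}$, converges to a fragmentation-coalescence process on the continuum random graph. He conjectured the same for inhomogeneous graphs. We prove this for rank-one graphs whose weights are bounded below and either have a bounded third moment or follow a power law of exponent $\tau\in(3,4)$. We also prove the conjectured duality between coalescence and fragmentation. The convergence is uniform in time and in the percolation level. For minimal spanning forests it extends to all levels, up to the minimal spanning tree. Our metric controls the surplus, and sums Gromov--Hausdorff--Prokhorov distances in $\ell^a$ and masses in $\ell^b$. For Erd\H{o}s--R\'enyi graphs, convergence holds exactly when $a>3$ and $b>3/2$. Finally, we exhibit a space of collections of $\RR$-graphs which the limiting dynamics preserves, and on which it has a Feller property.
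\end{abstract}

\tableofcontents

\section{Introduction}

The Erd\H{o}s--R\'enyi graph $\cG(n,p)$ is critical when $p=p(\lambda,n):=n^{-1}+\lambda n^{-4/3}$. We call $\lambda$ the \emph{level}. If vertices get mass $n^{-2/3}$ and edges get length $n^{-1/3}$, the components converge to a collection $\cG_\lambda$ of measured $\RR$-graphs \cite{ABG,ABGM}. In a rank-one, or \emph{multiplicative}, graph the vertices have unequal masses, and the probability of an edge is governed by the product of the masses of its ends. These graphs have a critical window too. Light-tailed masses lead again to $\cG_\lambda$, while heavy-tailed ones lead to different spaces, with points of infinite degree \cite{BSW,BHS,BDW}.

Now refresh the state of every edge of $\cG(n,p(\lambda,n))$ at rate $n^{-1/3}$. The main theorem of Rossignol \cite[Theorem 3.7]{Ro} is that the resulting process has a scaling limit $\CoalFrag(\cG_\lambda,\cdot)$, in which cuts fall according to length and pairs of points are glued according to mass. This theorem concerns equal masses and a single level. Its topology sees neither the number of cycles nor the geometry of the small components. In \cite[Section 8]{Ro} it is conjectured that the theorem extends to inhomogeneous graphs, that coalescence and fragmentation remain dual in the heavy-tailed case, and that the ``almost Feller'' property behind the proof has a version with no loss of topology.

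We prove the first two conjectures for multiplicative graphs, and we obtain such a Feller property. The convergence theorem is also stronger when the masses are equal. We treat level and time as two parameters of one random field, and prove uniform convergence in both. We use metrics that take every component into account, and for Erd\H{o}s--R\'enyi graphs we find the exact range of admissible exponents. If each component is replaced by its minimal spanning tree, the convergence is uniform over all edge probabilities, from $0$ to $1$.

The idea is to read the dynamics off one static graph. The edges that are open at level $\Lambda$ at some time in $[0,T]$ form, essentially, a critical graph of level $\Lambda+T$. Seen from this graph, an edge not yet born, an edge already dead and an edge of too high a level are all Poissonian cuts. So inside the window we only need a good continuity theorem for cutting. When $\Lambda$ is large, everything outside the heaviest component is subcritical. We control it, at all times at once, through the $a$-variation, a quantity which cannot increase when edges are deleted. The same quantity turns out to be stable under coalescence, and this gives the Feller property.

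Notation is set up in Section~\ref{sec:not}, and the results are stated in Section~\ref{sec:main}.

\medskip\noindent
{\bf Background.} The evolution of the masses in $\lambda$ is Aldous' multiplicative coalescent \cite{Al}. Bhamidi, Budhiraja and Wang \cite{BBW} added the surplus, and we borrow their way of weighting it. Poissonian cutting of real trees goes back to Aldous and Pitman \cite{AP}, and its continuity is studied in \cite{EPW,ABGM,Ro}. Frilet's thesis \cite{Fr} concerns metric coalescence of homogeneous and inhomogeneous graphs. We have not been able to consult it, and our statements on inhomogeneous graphs at a fixed level may overlap with it.

Dynamical percolation, and the device of taking all the edges open during a time interval, come from \cite{HPS}. Its planar scaling limit is constructed in \cite{GPS}. Refreshing much faster or much slower than $n^{-1/3}$ is treated by Lubetzky and Peled \cite{LP} for critical graphs, and by Israeli and Peled \cite{IP} for the minimal spanning tree.

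The static limit of that tree was found in \cite{ABGM} by breaking cycles in $\cG_\lambda$ and letting $\lambda\to\infty$. We follow this scheme, and we use the geometrically spaced levels of Addario-Berry, Broutin and Reed \cite{ABR}. Our urn argument for the measure is a variant of an exchangeability argument in \cite{ABGM}. For static inhomogeneous models, see Safsafi \cite{Sa} on the diameter, and Bhamidi and Sen \cite{BS} on Gromov--Hausdorff convergence with heavy tails.

\section{Notation and Background}\label{sec:not}

\subsection{Collections of measured metric spaces}

Let $\mathcal M$ be the space of compact metric spaces carrying a finite measure, up to isomorphism. The distance $d_{GHP}$ is the infimum, over isometric embeddings in a common space, of the larger of the Hausdorff and L\'evy--Prokhorov distances. It makes $\mathcal M$ complete and separable \cite{ADH}. We write $m(X)$ for the total mass of $X$, and $\mathbf 0$ for the massless point.

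A \emph{collection} is a sequence $\bX=(X_i,w_i)_{i\ge1}$ in $\mathcal M\times\RR_+$ tending to $(\mathbf 0,0)$. Finite families are padded with this value. When $X_i$ is a graph or an $\RR$-graph, we take $w_i=m(X_i)\spl(X_i)$, where the \emph{surplus} $\spl$ is the number of independent cycles. For $a,b\in[1,\infty]$, put
\[
D_{a,b}(\bX,\bX')=\inf_\pi\Big\{\big\|d_{GHP}(X_i,X'_{\pi(i)})\big\|_a+\big\|m(X_i)-m(X'_{\pi(i)})\big\|_b+\big\|w_i-w'_{\pi(i)}\big\|_1\Big\},
\]
where $\pi$ ranges over permutations. Let $\|\bX\|_{a,b}$ be the distance to the empty collection, and let $D_\infty=D_{\infty,\infty}$. We use three elementary facts.
\begin{itemize}
\item The collections with $\|\bX\|_{a,b}<\infty$, modulo distance zero, form a complete separable space. Indeed, it is the quotient of such a space by a group of isometries.
\item $\|\cdot\|_{a,b}$ is lower semicontinuous for $D_\infty$. If $a'<a$ and $b'<b$, H\"older's inequality shows that $D_\infty$ and $D_{a,b}$ are uniformly equivalent on sets where $\|\cdot\|_{a',b'}$ is bounded.
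\item Let $\widehat\bX$ be $\bX$ with all measures and all $w_i$ divided by $1\vee\max_im(X_i)$. The map $\bX\mapsto\widehat\bX$ is uniformly continuous on bounded sets.
\end{itemize}
Let $D_*\le D_{\infty,2}$ be defined like $D_{\infty,2}$, but with $d_{GHP}(X,X')\wedge(m(X)+m(X'))$ in place of $d_{GHP}(X,X')$. It ignores the geometry of components of small mass.

Convergence for the distance $L_{2,GHP}$ of \cite{Ro} means that the masses converge in $\ell^2$ and that the components of non-negligible mass converge for $d_{GHP}$. For $L^{surplus}_{2,GHP}$, their surpluses must converge too. On collections of $\RR$-graphs, both follow from convergence for $D_*$, hence from convergence for $D_{a,b}$ with $b\le2$.

\subsection{Uniform convergence of random fields}

Let $\mathcal I$ be $[0,T]$ or $(-\infty,+\infty]\times[0,T]$. A \emph{step field} on $\mathcal I$ is a right-continuous map into a separable metric space which is constant on the cells of a finite grid. A \emph{regular} field is a uniform limit of step fields. It is determined by its values on a fixed countable dense set. For regular random fields, put
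\[
\rho(X,X')=\inf_{\text{couplings}}\EE\Big[1\wedge\sup_{\iota\in\mathcal I}D(X(\iota),X'(\iota))\Big].
\]
We write $X^n\Rightarrow X$ when $\rho(X^n,X)\to0$. This implies convergence of finite-dimensional laws, and Skorokhod convergence in each parameter.

The gluing lemma shows that $\rho$ is a metric on laws. It is complete when $D$ is: glue the couplings along a fast Cauchy subsequence. Being a transport cost, $\rho$ is convex \cite[Theorem 4.8]{Vi}, so it may be bounded conditionally.

\subsection{$\RR$-graphs, fragmentation and coalescence}

A compact $\RR$-graph $H$ of surplus $\sigma$ is a compact $\RR$-tree in which $\sigma$ pairs of points are identified, no identification being redundant \cite[Section 2.6]{Ro}. It has finitely many cycles and a $\sigma$-finite length measure $\ell$. For $P\subset H$, let $\Frag(H,P)$ be the collection of path components of $H\setminus P$. Each is completed for its intrinsic metric and carries the restricted measure.

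Let $\bX$ be a collection of $\RR$-graphs with mass measure $\mu$. In the process $\Frag(\bX,t)$, cuts fall at rate $\ell$. In $\Coal_\delta(\bX,t)$, pairs of points are chosen at rate $\frac12\mu\otimes\mu$ and joined by a massless segment of length $\delta$, or identified if $\delta=0$. In $\CoalFrag(\bX,t)$ both cuts and identifications occur. Let $\bX_{\le\eta}$ consist of the components of mass at most $\eta$.

\begin{theo}[{\cite[Theorems 3.1--3.3]{Ro}}]\label{theo:Ro}
Let random collections of $\RR$-graphs $\bX^n$ converge in law to $\bX$ for $L^{surplus}_{2,GHP}$. The following convergences hold in law, in the Skorokhod topology of $L_{2,GHP}$.
\begin{enumerate}[(i)]
\item $\Frag(\bX^n,\cdot)\to\Frag(\bX,\cdot)$, and the limit has no fixed discontinuity.
\item Suppose that each $\bX^n$ is finite and that $\delta_n\to0$. Suppose also that, for every $T$, the supremum of the lengths of arcs in $\Coal_{\delta_n}(\bX^n_{\le\eta},T)$ and in $\Coal_0(\bX^n_{\le\eta},T)$ tends to $0$ in probability as $n\to\infty$ and then $\eta\to0$. Then $\Coal_{\delta_n}(\bX^n,\cdot)\to\Coal_0(\bX,\cdot)$ and $\CoalFrag(\bX^n,\cdot)\to\CoalFrag(\bX,\cdot)$.
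\end{enumerate}
\end{theo}

The \emph{$a$-variation} $V_a(\bX)$ is the supremum of $\sum_j\ell(\alpha_j)^a$ over families of disjoint arcs $\alpha_j$. For a finite graph with edges of length $\delta$, we use vertex-disjoint simple paths instead, and count $\delta$ per vertex. Put
\[
N_{a,b}(\bX)=V_a(\bX)^{1/a}+\|m(X_i)\|_b+\sum_im(X_i)\spl(X_i).
\]
Cutting, deleting edges and undoing identifications cannot increase $N_{a,b}$. If $b\le a$, then $\|\bX\|_{a,b}\le2N_{a,b}(\bX)$.

\subsection{Multiplicative graphs and their dynamics}

For each $n$, let $c_1\ge\dots\ge c_n>0$ be numbers depending on $n$, and set
\[
\delta=\Big(\sum_ic_i^2\Big)^{-1},\qquad x_i=\delta c_i .
\]
Vertex $i$ has mass $x_i$ and every edge has length $\delta$. Thus every graph on $[n]$ defines a collection.

The edge $e=\{i,j\}$ carries an exponential weight $W_e(t)$ of rate $r_e=x_ix_j$, which is resampled at rate $\delta$. Different edges are independent. For $\lambda\in(-\infty,+\infty]$ let
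\[
G^n(\lambda,t)=\{e:\ W_e(t)\le\delta^{-1}+\lambda\},
\]
and let $F^n(\lambda,t)$ be its minimal spanning forest. For fixed $\lambda$, the process $G^n(\lambda,\cdot)$ is stationary dynamical percolation on a critical Norros--Reittu graph. The graph $F^n(\infty,t)$ is the minimal spanning tree of the complete graph.

Let $\Phi(u)=\sum_ic_i^2(1-e^{-uc_i})$. Our first hypothesis is a power-law bound.
\begin{enumerate}
\item[(P)] There are $\gamma\in(0,1]$ and $C_0\ge1$ such that, with $U=n^{1/(2+\gamma)}$, for all $n$ and all $u\ge1$,
\[
c_n\ge\frac1{C_0U},\qquad C_0^{-1}(u\wedge U)^\gamma\le\Phi(u)\le C_0(u\wedge U)^\gamma .
\]
\end{enumerate}
It holds with $\gamma=1$ when $n^{1/3}c_n$ is bounded below and $\sum_i c_i^3$ is bounded. This is the case of a bounded third moment, and $c_i=n^{-1/3}$ gives the Erd\H{o}s--R\'enyi graph. It holds with $\gamma=\tau-3$ when $c_i\asymp i^{-1/(\tau-1)}$ and $\tau\in(3,4)$, as one sees by splitting the sum at $i=u^{\tau-1}$. We set
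\[
a_c=1+\frac2\gamma,\qquad b_c=1+\frac1{1+\gamma}.
\]

\subsection{The static scaling limits}

Our second hypothesis says that the static limit exists.
\begin{enumerate}
\item[(S)] For each $\lambda\in\RR$, the heaviest component of $G^n(\lambda,0)$ converges in law for $d_{GHP}$, jointly with its surplus, to a compact $\RR$-graph $\cH_\lambda$ whose measure has full support.
\end{enumerate}
For Erd\H{o}s--R\'enyi graphs this is \cite[Theorem 4.1]{ABGM}. Our edge probability differs from $p(\lambda,n)$ by $O(n^{-2})$, which changes the law of the graph by $o(1)$ in total variation.

More generally, under (P), the limit theorem of Broutin, Duquesne and Wang \cite{BDW} gives (S) as soon as each $c_i$, the sum $\sum_ic_i^3$ and $(\delta\sum_ix_i)^{-1}$ converge. All these quantities are bounded under (P). In the notation of \cite{BDW}, take $b_n=(\delta^{-1}+\lambda)\sum_ix_i$, $a_n=\delta b_n$ and $w_i=b_nx_i$. Their rescaled Laplace exponent is then $\psi_n(u)=-\lambda u+(1+\lambda\delta)\int_0^u\Phi$. Since $a_n\asymp U$, their condition $\lim_y\limsup_n\int_y^{a_n}du/\psi_n(u)=0$ follows from (P). Their convergence includes the identified pairs of points, and hence the surplus. The limiting measure is a continuous image of Lebesgue measure, so it has full support.

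\section{Main results}\label{sec:main}

\subsection{General results: two Feller properties}

The first result is a continuity theorem for Poissonian cutting. Unlike Theorem~\ref{theo:Ro}(i), it holds simultaneously for every choice of the points at which one cuts. Marks lie in a standard Borel space $E$, and $\|\cdot\|$ denotes total variation.

\begin{theo}\label{theo:cut}
Let $H^n$ and $H$ be compact measured $\RR$-graphs of the same surplus, with $d_{GHP}(H^n,H)\to0$. Let $\Pi$ be a Poisson process on $H\times E$ of intensity $\ell\otimes\nu$, where $\nu$ is finite. Let $\Pi^n$ be one on $H^n\times E$ of intensity $\ell(dy)\nu^n_y$, where $\sup_y\|\nu^n_y-\nu\|\to0$. Fix $\eps>0$.

There are sets $S^n\subset H^n$ of bounded length which contain every cycle, and every arc apart from two end segments of length at most $\eps$. For large $n$, one can couple $\Pi^n$ and $\Pi$ so that the following holds with probability at least $1-\eps$. There are a finite set $Q\subset\Pi$, containing all the points of $\Pi$ on cycles, and a mark-preserving bijection $\psi$ from $Q$ onto $Q^n=\Pi^n\cap S^n$, such that:
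\begin{enumerate}[(i)]
\item for all $P\subset Q$, $\Frag(H,P)$ and $\Frag(H^n,\psi(P))$ have the same total surplus;
\item for all $P\subset\Pi$ and $P^n\subset\Pi^n$ with $\psi(P\cap Q)=P^n\cap Q^n$,
\[D_\infty\big(\Frag(H,P),\Frag(H^n,P^n)\big)\le\eps .\]
\end{enumerate}
\end{theo}

In \cite[Theorem 3.3]{Ro} the hypothesis involves the coalescent, the surplus is lost in the conclusion, and components may cease to be $\RR$-graphs. Our second result avoids all three drawbacks. For $1\le a<\infty$, let $\XX_a$ be the set of collections of compact $\RR$-graphs with diffuse measures such that $N_{a,2}<\infty$. In this statement, components are completed and massless ones are discarded.

\begin{theo}\label{theo:Feller}
Let $\bX\in\XX_a$.
\begin{enumerate}[(i)]
\item Almost surely, $\CoalFrag(\bX,t)\in\XX_a$ for all $t\ge0$.
\item Let $\bX^n\in\XX_a$ converge to $\bX$ for $D_*$, with $V_a(\bX^n)$ bounded. Then, on every interval $[0,T]$, we have $\CoalFrag(\bX^n,\cdot)\Rightarrow\CoalFrag(\bX,\cdot)$ for $D_*$, and $\sup_{t\le T}V_a(\CoalFrag(\bX^n,t))$ is tight.
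\end{enumerate}
\end{theo}

\subsection{Main results for multiplicative graphs}

\begin{theo}\label{theo:main}
Assume (P) and (S). There are random fields $\cG(\lambda,t)$, $\lambda\in\RR$, and $\widehat\cF(\lambda,t)$, $\lambda\in(-\infty,+\infty]$, with $t\ge0$, such that for all $a>a_c$, $b>b_c$, $\Lambda_0\in\RR$ and $T>0$,
\[
\big(G^n(\lambda\wedge\Lambda_0,t),\ \widehat F^n(\lambda,t)\big)\ \Rightarrow\ \big(\cG(\lambda\wedge\Lambda_0,t),\ \widehat\cF(\lambda,t)\big)
\]
on $(-\infty,+\infty]\times[0,T]$, for $D_{a,b}$. Their law depends only on the laws of the $\cH_\lambda$. Almost surely, every $\cG(\lambda,t)$ is a collection of $\RR$-graphs of positive mass, and every $\widehat\cF(\infty,t)$ is a single compact $\RR$-tree of mass one.
\end{theo}

\begin{theo}\label{theo:id}
Assume (P) and (S), fix $\lambda\in\RR$, and write $\cG_\lambda=\cG(\lambda,0)$.
\begin{enumerate}[(i)]
\item $(\cG(\lambda,t))_{t\ge0}$ has the law of $(\CoalFrag(\cG_\lambda,t))_{t\ge0}$.
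\item $(\cG(\lambda+s,0))_{s\ge0}$ has the law of $(\Coal_0(\cG_\lambda,s))_{s\ge0}$.
\item $(\cG(\lambda-s,0))_{s\ge0}$ has the finite-dimensional laws of $(\Frag(\cG_\lambda,s))_{s\ge0}$.
\end{enumerate}
In particular, $(\cG_\lambda,\Coal_0(\cG_\lambda,s))$ and $(\Frag(\cG_{\lambda+s},s),\cG_{\lambda+s})$ have the same law.
\end{theo}

For equal masses, the exponents are optimal.

\begin{coro}\label{coro:ER}
Consider stationary dynamical percolation of rate $n^{-1/3}$ on $\cG(n,p(\lambda,n))$, with vertex masses $n^{-2/3}$ and edge lengths $n^{-1/3}$. It converges in law in the Skorokhod topology of $D_{a,b}$ if and only if $a>3$ and $b>3/2$. The limit is $\CoalFrag(\cG_\lambda,\cdot)$, and it lives in $\XX_a$ for every finite $a>3$.
\end{coro}

\subsection{Description of the rest of the article}

Section~\ref{sec:prelim} contains static estimates. Theorems~\ref{theo:cut} and~\ref{theo:Feller} are proved in Section~\ref{sec:general}, and Theorem~\ref{theo:main} in Section~\ref{sec:conv}. Theorem~\ref{theo:id} and Corollary~\ref{coro:ER} are proved in Section~\ref{sec:id}. Section~\ref{sec:persp} lists what remains open.

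\section{Preliminary results and tools}\label{sec:prelim}

We assume (P). Since $D_{a,b}$ decreases in $a$ and $b$, we may fix $a\in(a_c,\infty)$ and $b\in(b_c,2]$, and we write $N=N_{a,b}$. Constants $c,C$ do not depend on $n$ and may change from line to line.

Let $\GG(z)$ be the graph in which each edge $\{i,j\}$ is present independently with probability $1-e^{-z\delta c_ic_j}$. Thus $G^n(\lambda,t)$ has the law of $\GG(1+\lambda\delta)$. Put $\chi(S)=\delta\sum_{i\in S}c_i^2$, so that $\chi([n])=1$, and put $\Psi(u)=\int_0^u\Phi$. Taking $u=1$ and $u=\infty$ in (P) gives
\begin{equation}\label{eq:basic}
\delta\asymp U^{-\gamma},\qquad n\asymp\delta^{-a_c},\qquad \sum_ic_i^3\le C,\qquad\sum_ix_i\le1/c_n\le C_0U .
\end{equation}
Since $\Phi$ is increasing and concave, we also have
\begin{equation}\label{eq:Psi}
\tfrac12u\Phi(u)\le\Psi(u)\le u\Phi(u),\qquad\sum_ix_i(1-e^{-uc_i})=u-\delta\Psi(u).
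\end{equation}

\subsection{Subcritical induced subgraphs}

\begin{lemm}\label{lemm:sub}
There are $C,\kappa>0$ with the following property. If $\delta\le\eps\le1$, $\zeta\ge1$, $z\le1+\zeta\eps$ and $z\chi(S)\le1-\eps$, then the subgraph $G$ of $\GG(z)$ induced on $S$ satisfies
\[
\EE V_a(G)+\EE N(G)\le C\zeta^C(\delta/\eps)^\kappa .
\]
\end{lemm}

\begin{proof}
We write $\lesssim$ for an inequality up to a factor $C\zeta^C$.

\emph{Long paths.} Let $\theta_r(i)$ be the probability that a simple path of $G$ with $r$ edges starts at $i$. Such a path is an edge $\{i,j\}$ followed by a path avoiding $i$. Harris' inequality and convexity of the exponential give
\[
1-\theta_{r+1}(i)\ge\prod_{j\in S}\big(1-(1-e^{-z\delta c_ic_j})\theta_r(j)\big)\ge\exp\Big(-zc_i\sum_{j\in S}x_j\theta_r(j)\Big).
\]
Hence $\theta_r(i)\le1-e^{-c_iu_r}$, where $u_0=\infty$ and $u_{r+1}=z\sum_{j\in S}x_j(1-e^{-c_ju_r})$. We have $u_1\le C\zeta U$, and for $r\ge1$,
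\[
u_{r+1}\le(1-\eps)u_r,\qquad u_{r+1}\le zu_r\big(1-\tfrac12\delta\Phi(u_r)\big).
\]
Put $v_r=(u_r/U)^\gamma$ and $v=v_r\wedge1$. We claim that $u_{r+1}\le u_r(1-cv/\zeta)$. Let $C'$ be a large constant. If $v\le C'\zeta\eps$, the first bound gives the claim. Otherwise $u_r\ge1$, so $\frac12\delta\Phi(u_r)\ge cv$ by (P), while $z\le1+v/C'$. The second bound then gives the claim.

Since $v_r\le C\zeta$, we deduce that $1/v_{r+1}\ge1/v_r+c/\zeta^2$, so $v_r\le C\zeta^2/r$. Using this for $\lceil r/2\rceil$ steps and the first bound afterwards, we obtain
\begin{equation}\label{eq:theta}
\theta_r(i)\lesssim c_i(r\delta)^{-1/\gamma}e^{-\eps r/2},\qquad r\ge1 .
\end{equation}

\emph{Variation.} Let $R_i$ be the largest $r$ such that $i$ is the midpoint of a simple path with $2r$ edges. The BK inequality gives $\PP(R_i\ge r)\le\theta_r(i)^2$. Along a simple path with $k$ vertices, the sum of $(1+R_i)^{a-1}$ is at least $(k/2)^a/a$. So by \eqref{eq:basic} and \eqref{eq:theta},
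\[
\EE V_a(G)\le C\delta^a\Big(n+\sum_{r\ge1}r^{a-2}\sum_i\theta_r(i)^2\Big)\lesssim\delta^{a-a_c}\sum_{r\ge1}r^{a-a_c-1}e^{-\eps r}\lesssim(\delta/\eps)^{a-a_c}.
\]

\emph{Masses.} Consider the sum of $x_ix_j$ over all $i,j$ and all simple paths with $l\ge0$ edges from $i$ to $j$. Its mean is at most $\delta(1-\eps)^l$. Hence $\EE\sum_\cC m(\cC)^2\le\delta/\eps$, where $\cC$ ranges over components. If $\cC_i$ is the component of $i$, the same bound and \eqref{eq:theta} give, for all $r\ge1$,
\[
f(y):=\sum_ix_i\PP(m(\cC_i)>y)\lesssim(r\delta)^{-1/\gamma}+r\delta/y .
\]
If $y^{\gamma/(1+\gamma)}\ge\delta$, take $r=\lceil y^{\gamma/(1+\gamma)}/\delta\rceil$. Otherwise use $f(y)\le C_0U$. In both cases $f(y)\lesssim y^{1-b_c}$. With $y_0=\delta/\eps$, we get
\[
\EE\sum_\cC m(\cC)^b\le\int_0^{y_0}y^{b-2}f(y)\,dy+y_0^{b-2}\,\EE\sum_\cC m(\cC)^2\lesssim y_0^{b-b_c}.
\]

\emph{Surplus.} The surplus of a component is at most its number of cycles. Count the cycles through a vertex $i$, together with an edge-disjoint path from $i$ weighted by the mass of its end. This gives
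\[
\EE\sum_\cC m(\cC)\spl(\cC)\le\sum_i\frac{zx_i^2}{\delta\eps}\cdot\frac{x_i}\eps\lesssim(\delta/\eps)^2 .\qedhere
\]
\end{proof}

In a connected graph $G$, a simple path uses at most $\spl(G)$ edges outside a breadth-first spanning tree. Its length is therefore at most
\begin{equation}\label{eq:long}
(\spl(G)+1)(2\diam G+\delta).
\end{equation}

\begin{lemm}\label{lemm:tight}
Assume (S) as well, and let $H^n$ be the heaviest component of $\GG(1+\lambda\delta)$, with $\lambda\ge0$. Then $N(H^n)$ is tight.
\end{lemm}

\begin{proof}
The mass and the surplus are tight by (S). So is the length $L_n$ of the longest simple path, by \eqref{eq:long}. One obtains $\GG(1-\delta)$ from $\GG(1+\lambda\delta)$ by keeping the edges independently, each with probability at least $(1-\delta)/(1+\lambda\delta)$. A path of length at most $L$ survives with probability at least $c(L,\lambda)>0$. Hence $c(L,\lambda)\,\EE[V_a(H^n);L_n\le L]\le\EE V_a(\GG(1-\delta))$, which is bounded by Lemma~\ref{lemm:sub}.
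\end{proof}

\subsection{Removing the giant component}

\begin{lemm}\label{lemm:giant}
There is $C_1\ge1$ such that the following holds for all $z>1$, with $\eps(z)=(z-1)/(C_1z^{C_1})$. With probability at least $1-\delta/\eps(z)$, the graph $\GG(z)$ has a component $K$ such that $m(K)\ge1$ and $z\chi(K^c)\le1-\eps(z)$.
\end{lemm}

\begin{proof}
Here $\lesssim$ hides a factor $Cz^C$. Put $\lambda=(1-1/z)/\delta$. We may assume that $\lambda\ge Cz^C$ for any given $C$, since otherwise the statement is empty once $C_1$ is large.

We use the standard queueing representation \cite{Al,Li,BDW}. Let the $g_i$ be independent exponential variables of rates $c_i$. Customer $i$ arrives at time $g_i/z$ and needs service time $x_i$ from a single server. By lack of memory, the partition into busy periods has the law of the partition into components of $\GG(z)$.

Let $Z(u)=\sum_ix_i\II_{g_i\le u}$. If $Z(u)>u/z$ on an interval $I$, the server is busy throughout $I/z$. Then all $i$ with $g_i\in I$ belong to one component $K$, and $m(K)\ge|I|/z$.

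By \eqref{eq:Psi}, $\EE Z(u)-u/z=\delta f(u)$, where $f(u)=\lambda u-\Psi(u)$. This concave function has a positive zero $u_*\le C_0zU$. At this zero, $\lambda\le\Phi(u_*)\le2\lambda$. So (P) gives $u_*\ge\lambda/C_0$ and $u_*^\gamma\lesssim\lambda$, and therefore $\Phi(\theta u_*)\le C_0+Cz^C\theta^\gamma\lambda$ for $\theta\le1$. We can thus choose $\beta,\theta\in(0,1/4)$, with $\beta,\theta\gtrsim1$, such that
\[
\Phi(\beta u_*)\le\lambda/2,\qquad\Phi(\theta u_*)\le\beta\lambda/16 .
\]
The first inequality gives $f(\beta u_*)\ge\beta\lambda u_*/2$. As $\lambda$ is the average of $\Phi$ on $[0,u_*]$, it also gives $\Phi(u_*)\ge\lambda(1+\beta/2)$.

Take $I=[\theta u_*,(1-\theta)u_*]$. By concavity, $f\ge\theta\beta\lambda u_*/2\gtrsim\lambda$ on $I$. Symmetrization and Doob's inequality yield
\[
\EE\sup_{u\le u_*}|Z(u)-\EE Z(u)|^2\le16\sum_ix_i^2\,\PP(g_i\le u_*)\le32\delta^2\lambda .
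\]
So $Z(u)>u/z$ on $I$, except with probability $\lesssim1/\lambda$. In that case $m(K)\ge u_*/(2z)\ge1$.

By subadditivity of $\Phi$, the sum $\sum_ic_i^2\II_{g_i\in I}$ has mean at least $\Phi(u_*)-2\Phi(\theta u_*)\ge\lambda(1+3\beta/8)$. Its variance is at most $C\lambda$. So it exceeds $\lambda(1+\beta/4)$, except with probability $\lesssim1/\lambda$. Then
\[
z\chi(K^c)\le z\big(1-\delta\lambda(1+\beta/4)\big)=1-(z-1)\beta/4 .\qedhere
\]
\end{proof}

\section{Proofs of the general results}\label{sec:general}

\subsection{Cutting: proof of Theorem~\ref{theo:cut}}\label{subsec:cut}

Let $\sigma$ be the common surplus. Write $H^n$ as a tree $\sT^n$ with $\sigma$ identified pairs, and lift its measure to $\sT^n$. Lifting an $r$-net of $H^n$ and adding the $2\sigma$ identified points gives an $r$-net of $\sT^n$. So the trees $\sT^n$ are uniformly totally bounded.

Let $\eta<\eps$ be small; it is chosen in Step 3. Take $\eta$-nets $y^n_0,\dots,y^n_k$ of $\sT^n$ which contain the identified points, with $k$ independent of $n$. Let $S^n$ be the subtree they span. Its length is bounded. Its complement consists of trees of height at most $\eta$, each attached at one point. This gives the stated properties of $S^n$.

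It is enough to build the couplings along a subsequence of any given subsequence. By Gromov's compactness theorem, we may therefore assume that the $\sT^n$ lie in one compact space and converge to a tree $\sT$ for the Hausdorff distance. We may also assume that their measures converge weakly to some $\mu$, and that $y^n_j\to y_j$. Gluing finitely many pairs of converging points is continuous for $d_{GHP}$ \cite[Lemma 5.1]{Ro}. So $H$ is $\sT$ with the $\sigma$ limiting pairs identified. Let $S$ be the subtree spanned by the $y_j$, and let $Q=\Pi\cap S$.

\emph{Step 1: the coupling.} Put $g_j(y)=\frac12\big(d(y_0,y)+d(y_0,y_j)-d(y,y_j)\big)$. Up to finitely many points, $S$ is parametrized by the pairs $(j,u)$ with
\[
u\in I_j=\big(\max_{i<j}g_j(y_i),\ g_j(y_j)\big).
\]
Here $(j,u)$ stands for the point of $[y_0,y_j]$ at distance $u$ from $y_0$. The same holds for $S^n$, with functions $g^n_j\to g_j$ uniformly and intervals $I^n_j\to I_j$.

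As $S^n$ has bounded length, we may replace $\nu^n_y$ by $\nu$ on $S^n$, at the cost of an event of probability $o(1)$. Define both $Q$ and $Q^n$ from a single Poisson process on $\{1,\dots,k\}\times\RR_+\times E$. Almost surely, for large $n$, they use the same atoms. This defines $\psi$, and $\psi(q)\to q$ for each $q\in Q$. Almost surely, no point of $Q$ or $Q^n$ is a branch point, a net point or an atom of the mass measure.

\emph{Step 2: cuts in $Q$.} The points of $Q$ divide $\sT$ into $|Q|+1$ closed subtrees, which we call blocks. The two sides of $q=(j,u)$ are $\{g_j<u\}$ and $\{g_j>u\}$, and a block is determined by the choice of a side for each $q$. The same is true in $\sT^n$.

If $y^n\in\sT^n$ tends to $y\in\sT\setminus Q$, then $y^n$ eventually lies on the same sides as $y$. Both trees have the same number of blocks, so for large $n$ this matches their blocks bijectively. Matched blocks converge for the Hausdorff distance. Their measures converge because $\mu(Q)=0$. Eventually they contain corresponding cut points and corresponding identified points.

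For $P\subset Q$, the collections $\Frag(H,P)$ and $\Frag(H^n,\psi(P))$ are thus obtained by gluing converging blocks along one and the same finite multigraph. So their components converge for $d_{GHP}$. The surplus of a component is at most the cycle rank of the corresponding part of the multigraph. Each cut either creates a component or lowers the total surplus by one. So in both collections the total surplus equals the total cycle rank, and equality holds for each component. This proves (i). It also shows that
\[
\max_{P\subset Q}D_\infty\big(\Frag(H,P),\Frag(H^n,\psi(P))\big)\to0 .
\]

\emph{Step 3: the other cuts.} Let $B$ be the set of $y\in\sT\setminus S$ whose path to $S$ contains a point of $\Pi$. Then $\EE\mu(B)\le\eta\,\nu(E)m(H)$. For any $P\subset\Pi$, one passes from $\Frag(H,P\cap Q)$ to $\Frag(H,P)$ by detaching subtrees of $B$ and cutting them further. These subtrees have height at most $\eta$. Detaching them changes neither the surplus nor the distances in what remains. So the $D_\infty$-distance between the two collections is at most $2\eta+(2+\sigma)\mu(B)$. The same argument applies to $H^n$. Markov's inequality gives (ii) if $\eta$ is small enough in terms of $\eps$, $\sigma$, $\nu(E)$ and $m(H)$. \qed

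\begin{lemm}\label{lemm:pos}
If the measure of $H$ has full support, then almost surely, for all $P\subset\Pi$, every component of $\Frag(H,P)$ which is not a point has positive mass.
\end{lemm}

\begin{proof}
Some countable set meets every arc of $H$. So it suffices to show that the component of a fixed point $y$ in $\Frag(H,\Pi)$ has positive mass. The ball of radius $r$ around $y$ has positive mass. The expected proportion of this mass which is separated from $y$ is at most $r\nu(E)$. Hence the component is massless with probability at most $r\nu(E)$, for every $r>0$.
\end{proof}

\subsection{Dynamical percolation: proof of Theorem~\ref{theo:Feller}}

Put $\bX^\infty=\bX$. Steps 1--3 are uniform in $n\le\infty$, and we drop the index $n$ there. Call the initial components \emph{blobs}, and denote their masses and surpluses by $m_i$ and $s_i$. The identifications made up to time $T$ form a multigraph on the blobs. It has a Poisson number of edges of mean $Tm_im_j$ between $i$ and $j$, or half of that if $i=j$. Convergence for $D_*$ implies that
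\[
\omega(\eta):=\sup_n\sum_{m_i\le\eta}m_i(m_i+s_i)\to0\qquad(\eta\to0).
\]
Fix $\eta$ with $T\omega(\eta)\le1/2$. A blob is \emph{light} if $m_i\le\eta$, and \emph{heavy} otherwise. Given $\eta'\le\eta$, it is \emph{tiny} if $m_i\le\eta'$.

\emph{Step 1: light blobs.} Let $\bY=\Coal_0(\bX_{\le\eta},T)$. The expected number of paths with $l\ge1$ edges from $i$ to $j$ through light blobs is at most $Tm_im_j2^{1-l}$. Counting cycles in the same way, the event $\cE$ that the light blobs form a forest has probability at least $1-2T\omega(\eta)$. For a component $Z$ of $\bY$, let $m'(Z)$ be the mass of its tiny blobs. Summing over paths that start at a tiny blob gives
\begin{equation}\label{eq:tiny}
\EE\Big[\II_\cE\sum_Zm'(Z)\big(m(Z)+\spl(Z)\big)\Big]\le2\omega(\eta').
\end{equation}

Number the light blobs by decreasing mass. Let $L_i$ be the largest number of edges in a path of light blobs from $i$ to some $j\le i$. Since $m_i\sum_{j\le i}m_j\le\omega(\eta)$, we have $\PP(L_i\ge l)\le2^{1-l}$.

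On $\cE$, an arc $\alpha$ of $\bY$ is a concatenation of pieces lying in the successive blobs of a path. Rank these pieces by increasing blob number, and let $\ell_k$ be the length of the piece of rank $k$. If that piece lies in blob $i$, then $k\le1+2L_i$. Moreover $\ell(\alpha)\le2\max_kk^2\ell_k$, because $\sum_k k^{-2}\le2$. Summing over disjoint arcs, we get
\begin{equation}\label{eq:var}
\EE[\II_\cE V_a(\bY)]\le2^a\sum_i\EE\big[(1+2L_i)^{2a}\big]V_a(X_i)\le C\,V_a(\bX).
\end{equation}

\emph{Step 2: tightness.} The total mass $M$ of the heavy blobs is bounded. Given $\bY$, a component $Z$ receives from them a Poisson number of edges of mean $TMm(Z)$. Let $R$ count the edges that join two heavy blobs, or that join a heavy blob to a component $Z$ receiving at least two such edges.

By \eqref{eq:tiny} with $\eta'=\eta$, the variable $R$ has bounded mean on $\cE$. So do the total mass and the total surplus of the components of $\Coal_0(\bX,T)$ that contain a heavy blob. An arc of $\Coal_0(\bX,T)$ splits into at most $R+3$ arcs, each within a heavy blob or within $\bY$. Hence
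\[
V_a(\Coal_0(\bX,T))\le(R+3)^a\big(V_a(\bX)+V_a(\bY)\big).
\]
Since $\PP(\cE)\to1$ as $\eta\to0$, it follows from \eqref{eq:var} that $N_{a,2}(\Coal_0(\bX,T))$ is tight. It bounds $N_{a,2}(\CoalFrag(\bX,t))$ for all $t\le T$.

In particular, each component of $\CoalFrag(\bX,t)$ has finitely many cycles. It is totally bounded, since an infinite separated set would provide infinitely many disjoint arcs of equal length. So its completion is a compact $\RR$-graph, and its measure is still diffuse. This proves (i) and the tightness in (ii).

\emph{Step 3: removing tiny blobs.} Let $\cC$ consist of the blobs linked to a heavy blob by a path without tiny blobs. Let $\bY'$ be formed by gluing the other blobs among themselves. Each component of $\bY'$ lies in a component of $\bY$, so \eqref{eq:tiny} and \eqref{eq:var} hold for $\bY'$. Given $\cC$ and $\bY'$, a component $Z$ of $\bY'$ is joined to $\cC$ by a Poisson number of edges of mean $Tm(\cC)m'(Z)$.

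Fix $\eps>0$. At most $V_a(\bY')/\eps^a$ components of $\bY'$ have diameter above $\eps$. By \eqref{eq:tiny} and Step 2, the following therefore holds on $\cE$, outside an event whose probability tends to $0$ with $\eta'$. Every $Z$ joined to $\cC$ is a tree of diameter at most $\eps$ and is attached at a single point. The total mass of these $Z$ is at most $\eps$.

On this event, for all $t\le T$, removing the tiny blobs changes $\CoalFrag(\bX,t)$ in $D_*$ by at most
\[
C\eps\big(1+\spl(\cC)\big)+C\Big(\sum_{Z\in\bY}m(Z)^2\Big)^{1/2}+C\sum_{Z\in\bY}m(Z)\spl(Z).
\]
Here $\spl(\cC)$ is the total surplus of $\cC$ after gluing, which is tight uniformly in $\eta'$. Choose $\eta$, then $\eps$, then $\eta'$ small, with $\eta'$ not a mass of $\bX^\infty$. We see that it suffices to prove (ii) for finitely many blobs, each converging with its surplus.

\emph{Step 4: finitely many blobs.} Apply the construction of Section~\ref{subsec:cut} to each blob, with $E=[0,T]$ and $\nu$ the Lebesgue measure. The measures on the trees converge weakly. So we can couple the finitely many identifications in such a way that their times eventually agree and their positions converge.

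The limiting measure is diffuse. Hence the limiting positions are distinct, and they avoid the nets and $Q$. With probability tending to one as the nets get finer, the positions also avoid the sets $B$. Add these identifications to the multigraph of Step 2 of Section~\ref{subsec:cut}; none of them is redundant. Steps 2 and 3 of that section then show that the two processes are close, uniformly in $t\le T$. The masses are even close in $\ell^1$, since the detached mass is at most $\mu(B)$. \qed

\section{Convergence at all levels}\label{sec:conv}

We assume (P) and (S), keep the notation of Section~\ref{sec:prelim}, and fix $T$.

\subsection{A static graph containing the dynamics}

\begin{lemm}\label{lemm:ref}
One can define, independently for each edge $e$, an exponential variable $W^*_e$ of rate $(1+\delta T)r_e$ and an event ``$e$ is quiet'' with the following properties. The event is independent of $W^*_e$ and has probability $e^{-2\delta T}$. We have $W^*_e\le W_e(t)$ for all $t\le T$, with equality throughout if $e$ is quiet.
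\end{lemm}

\begin{proof}
Write $r=r_e$. The minimum of $W_e$ over $[0,T]$ exceeds $q$ with probability $\exp(-rq-\delta T(1-e^{-rq}))$. Let $W'_e$ be independent of $W_e$, with $\PP(W'_e>q)=\exp(-\delta T(rq-1+e^{-rq}))$. Then $W^*_e=W'_e\wedge\min_{t\le T}W_e(t)$ has the required law.

Given $W^*_e=q$, the probability that $e$ is never resampled and that $W_e(0)=q$ equals
\[
\frac{e^{-\delta T}\exp(\delta T(1-e^{-rq}))}{1+\delta T}\ge e^{-2\delta T}.
\]
Thin this event so that its conditional probability is exactly $e^{-2\delta T}$.
\end{proof}

Put $q(z)=z/(\delta(1+\delta T))$ and $B(z)=\{e:W^*_e\le q(z)\}$. Let $A(z)$ consist of the quiet edges of $B(z)$. For all $t\le T$,
\[
A(z)\subset G_t(z):=\{e:W_e(t)\le q(z)\}\subset B(z).
\]
The graph $B(z)$ has the law of $\GG(z)$. If $z\delta c_1^2\le1$, then $A(z)$ stochastically dominates $\GG(e^{-4\delta T}z)$, because $(1-e^{-y})/\sqrt y$ increases on $(0,1]$.

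Let $M^*$ and $M(t)$ be the minimal spanning trees for the weights $W^*$ and $W(t)$. A quiet edge which is the lightest across a cut for $W^*$ is also the lightest for $W(t)$. Therefore
\begin{equation}\label{eq:quiet}
\text{every quiet edge of $M^*$ belongs to $M(t)$ for all $t\le T$.}
\end{equation}

\subsection{Above the critical window}

Let $\Lambda$ be large, and then $n$ large. Define
\[
z_0=1+(\Lambda+T)\delta,\qquad\eps_i=\eps(e^{-4\delta T}z_i),\qquad z_{i+1}=z_i(1+\eps_i/4).
\]
Stop at the first index $I$ with $z_I\ge\log^2n$. Let $K_i$ be the component of $A(z_i)$ which maximizes $\chi$, ties being broken by a fixed order on sets. Let $J_i$ be the subgraph of $B(z_{i+1})$ induced on $K_i^c$. Put
\[
h=\sum_{i<I}N(J_i)
\]
if $A(z_I)$ is connected and every $A(z_i)$ has a component of mass at least $1$. Otherwise put $h=\infty$.

\begin{lemm}\label{lemm:above}
As $n\to\infty$ and then $\Lambda\to\infty$, $h\to0$ in probability. On $\{h<1\}$, the following hold.
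\begin{enumerate}[(a)]
\item If $z\ge z_0$ and $A(z)\subset\Gamma\subset B(z)$, then $\Gamma$ has exactly one component of mass at least $1$. It contains $K_i$ whenever $z_i\le z$. The rest of $\Gamma$ satisfies $N\le h$.
\item In $M^*$, and in $M(t)$ for every $t\le T$, each vertex is within distance $h$ of $K_0$.
\end{enumerate}
\end{lemm}

\begin{proof}
While $z_i\le2$, we have $\eps_i\asymp z_i-1$, and this grows geometrically from order $\Lambda\delta$. Afterwards, $1/\eps_i$ and the number of steps are bounded by powers of $\log n$. Since $\delta$ is polynomially small, for any $\kappa,C>0$ we have
\begin{equation}\label{eq:sum}
\limsup_{n\to\infty}\sum_{i\le I}z_i^C(\delta/\eps_i)^\kappa=O(\Lambda^{-\kappa}).
\end{equation}
In particular we may assume that $\eps_i\ge16\delta(T+1)$ for all $i$.

The event in Lemma~\ref{lemm:giant} is increasing. So, with probability at least $1-\delta/\eps_i$, the graph $A(z_i)$ has a component of mass at least $1$, and
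\begin{equation}\label{eq:gap}
z_{i+1}\chi(K_i^c)\le e^{4\delta T}(1+\eps_i/4)(1-\eps_i)\le1-\eps_i/4 .
\end{equation}

Order the three states of an edge: outside $B(z_{i+1})$, in $B(z_{i+1})\setminus A(z_i)$, in $A(z_i)$. Given $K_i=K$, the edges inside $K^c$ are conditioned on the decreasing event that no component of $A(z_i)$ there beats $K$. By Harris' inequality, $J_i$ is then dominated by the subgraph of $\GG(z_{i+1})$ induced on $K^c$. Lemma~\ref{lemm:sub} applies with $\eps=\eps_i/4$ and $\zeta=Cz_i^C$. It shows that the expectation of $N(J_i)$ on the event \eqref{eq:gap} is at most $Cz_i^C(\delta/\eps_i)^\kappa$.

Finally, $\delta c_n^2\ge c/n$. So each edge lies in $A(z_I)$ with probability at least $c\log^2n/n$, and $A(z_I)$ is connected with probability tending to one. The first assertion now follows from \eqref{eq:sum}.

Suppose that $h<1$. Then every connected subgraph of $B(z_{i+1})$ of mass at least $1$ meets $K_i$. Hence $m(K_i)\ge1$, and $K_0\subset K_1\subset\dots\subset K_I=[n]$. If $z_i\le z\le z_{i+1}$, the components of $\Gamma$ which do not contain $K_i$ are subgraphs of $J_i$. If $z\ge z_I$, then $\Gamma$ is connected. This gives (a).

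In any of the trees in (b), the path from a vertex of $K_{i+1}$ to $K_i$ uses only weights at most $q(z_{i+1})$, because $K_{i+1}$ is connected at that threshold. Until it reaches $K_i$, it is a simple path of $J_i$. So its length is at most $N(J_i)$. Summing over $i$ gives (b).
\end{proof}

On $\{h<1\}$, let $\cC_t(z)$ be the component of mass at least $1$ in $G_t(z)$. For $S\subset[n]$, let $\mu_S$ be the mass measure on $S$, normalized to be a probability.

\begin{lemm}\label{lemm:measure}
Consider the L\'evy--Prokhorov distance in $M(t)$ between $\mu_{\cC_t(z)}$ and $\mu_{[n]}$. Its supremum over $t\le T$ and $z\ge z_0$ tends to $0$ in probability as $n\to\infty$ and then $\Lambda\to\infty$.
\end{lemm}

\begin{proof}
Fix $\eta\in(0,1)$. Choose $\Lambda'$ such that the corresponding variable $h'$ satisfies $\PP(h'>\eta)\le\eta$ for large $n$. Let $H'$ be the heaviest component of $B(z_0')$. For $z\ge z_0'$, let $L(z)$ be the component of $B(z)$ containing $H'$.

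Take a maximal $\eta$-separated set $y_1,\dots,y_k$ in the subtree of $M^*$ on $H'$. If $k\ge2$, the open balls of radius $\eta/2$ around these points contain disjoint paths with at least $\eta/(2\delta)$ vertices. So $k\le1+(2/\eta)^aV_a(H')$. By Lemma~\ref{lemm:tight}, there is $k_0$ such that $\PP(k>k_0)\le\eta$.

Let $y(v)$ be the point $y_j$ nearest to $v$ in $M^*$, with the least $j$ in case of a tie. With probability at least $1-\eta$, every $v$ is within $2\eta$ of $y(v)$. This event depends only on $W^*$. Call $v$ \emph{stable} if the path of $M^*$ from $v$ to $y(v)$ is quiet. Let $\mathcal U$ be the set of the other vertices. By Lemma~\ref{lemm:ref},
\[
\EE\mu_{[n]}(\mathcal U)\le\eta+(2\eta/\delta)(2\delta T)=(4T+1)\eta .
\]

Condition on the partitions into components of $B(z)$ for all $z$. Each merger contributes one edge to $M^*$. By lack of memory, these edges are conditionally independent, and their ends are chosen proportionally to mass in the two merging components. Reveal them in order, together with their being quiet or not.

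When $L=L(z-)$ absorbs a component $Z$, the point of attachment $w$ has law $\mu_L$. Every $v\in Z$ has $y(v)=y(w)$, and $v\in\mathcal U$ if $w\in\mathcal U$. So $\mu_{L(z)}(\mathcal U)$ is a submartingale, and by Doob's inequality
\begin{equation}\label{eq:unstable}
\PP\Big(\sup_{z\ge z_0'}\mu_{L(z)}(\mathcal U)>\sqrt\eta\Big)\le(4T+1)\sqrt\eta .
\end{equation}
For the same reason, each $Y_j(z)=\mu_{L(z)}\{v:y(v)=y_j\}$ is a martingale, with jumps at most $m(Z)/m(L)$.

Now let $\Lambda>\Lambda'$. Let $\Sigma$ be the sum of $(m(Z)/m(L))^2$ over the mergers after $z_0$. It is a function of the partitions. If $h<1$ and $h'<1$, then $m(L)\ge1$, and the components absorbed during $(z_i,z_{i+1}]$ are disjoint connected subgraphs of $J_i$. Since $b\le2$, this gives $\Sigma\le h^2$. Conditionally, Doob's inequality bounds the mean of $\sup_{z\ge z_0}|Y_j(z)-Y_j(z_0)|^2$ by $4\Sigma$. So for large $\Lambda$ and $n$, with probability $1-O(\eta)$,
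\begin{equation}\label{eq:colours}
\sup_{z\ge z_0}\sum_{j\le k}|Y_j(z)-Y_j(\infty)|\le\eta\qquad\text{and}\qquad kh\le\eta .
\end{equation}

Work on the intersection of the good events above. It has probability $1-O(\sqrt\eta)$, by \eqref{eq:unstable} and \eqref{eq:colours}. By \eqref{eq:quiet}, a stable vertex $v$ is within $2\eta$ of $y(v)$ in every $M(t)$. So in $M(t)$, the measure $\mu_{L(z)}$ is within $2\sqrt\eta$ of the measure giving mass $Y_j(z)$ to $y_j$. This also holds for $z=\infty$. Hence $\mu_{L(z)}$ is within $5\sqrt\eta$ of $\mu_{[n]}$.

It remains to compare $L(z)$ with its subset $\cC_t(z)$. A stable vertex $v\in L(z)$ is connected to $y(v)$ in $A(z)$, hence in $G_t(z)$. The components of $G_t(z)$ other than $\cC_t(z)$ have mass at most $h$. Therefore $\mu_{L(z)}(L(z)\setminus\cC_t(z))\le\sqrt\eta+kh\le2\sqrt\eta$. As $\eta$ is arbitrary, the lemma follows.
\end{proof}

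\subsection{Inside the critical window}

Fix $\Lambda>0$, and let $H^n$ be the heaviest component of $B(z_0)$. It converges in law to $\cH=\cH_{\Lambda+T}$. We have $q(z_0)=\delta^{-1}+\Lambda_n$, with $\Lambda_n=\Lambda/(1+\delta T)$. Let $G^{n,\Lambda}(\lambda,t)$ and $F^{n,\Lambda}(\lambda,t)$ be the restrictions of $G^n(\lambda\wedge\Lambda_n,t)$ and $F^n(\lambda\wedge\Lambda_n,t)$ to the vertices of $H^n$.

We now describe their limits. Marks are functions $\xi:[0,T]\to[-\infty,+\infty]$. Let $\nu$ be the sum of three measures:
\begin{itemize}
\item the constant marks $l\in(-\infty,\Lambda]$, with measure $dl$;
\item the \emph{births}, equal to $+\infty$ before a time $s\in[0,T]$ and to $-\infty$ from $s$ on, with measure $ds$;
\item the \emph{deaths}, equal to $-\infty$ before $s$ and to $+\infty$ from $s$ on, with measure $ds$.
\end{itemize}
Let $\Pi$ be a Poisson process of marked points on $\cH$, of intensity $\ell\otimes\nu$. Define
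\[
\cG^\Lambda(\lambda,t)=\Frag\big(\cH,\{(y,\xi)\in\Pi:\xi(t)>\lambda\wedge\Lambda\}\big).
\]
To obtain $\cF^\Lambda(\lambda,t)$, cut also at each point with a constant mark which, at time $t$, is the highest point of some cycle of $\cH$.

\begin{prop}\label{prop:window}
$(G^{n,\Lambda},F^{n,\Lambda})\Rightarrow(\cG^\Lambda,\cF^\Lambda)$ on $(-\infty,+\infty]\times[0,T]$, for $D_{a,b}$.
\end{prop}

\begin{proof}
\emph{Marks of the edges.} Fix $R>0$. Let $\xi_e(t)$ be $W_e(t)-\delta^{-1}$, replaced by $-\infty$ when this is at most $-R$, and by $+\infty$ when it exceeds $\Lambda_n$. Call $e$ \emph{marked} if $\xi_e\not\equiv-\infty$. Let $\nu_R$ be $\nu$ without the constants $l\le-R$.

Write $r=r_e=O(\delta^2)$. Uniformly in $e$, we have $\PP(e\in B(z_0))\sim r/\delta$. A constant mark with no resampling has density $(1+o(1))r\,dl$. A birth or a death caused by a single resampling has density $(1+o(1))r\,ds$. There are three other ways for $e$ to be a marked edge of $B(z_0)$:
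\begin{itemize}
\item one resampling, with a finite value of $\xi_e$, which has probability $O(\delta r)$;
\item at least two resamplings, with a weight at most $q(z_0)$, which has probability $O(\delta r)$;
\item $W'_e\le q(z_0)$, which has probability $O(r^2/\delta)=O(\delta r)$.
\end{itemize}
Hence, given $B(z_0)$, the marks of its edges are independent, and
\begin{equation}\label{eq:marks}
\sup_e\big\|\delta^{-1}\PP\big(e\text{ is marked},\ \xi_e\in\cdot\ \big|\ e\in B(z_0)\big)-\nu_R\big\|\to0 .
\end{equation}

\emph{Convergence for $D_\infty$.} By Skorokhod's representation and the convexity of $\rho$, we may treat $H^n\to\cH$ as deterministic, with equal surpluses. Replace the edges of $H^n$ by segments of length $\delta$. By \eqref{eq:marks}, the marks can be generated by a Poisson process $\Pi^n$ as in Theorem~\ref{theo:cut}: each edge takes the mark of the first point on it, and is unmarked if there is none. Deleting a marked edge and cutting at its first point give the same collection up to $O(\delta)$.

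Apply Theorem~\ref{theo:cut} with $\nu_R$. As $S^n$ has bounded length, with probability $1-O(\delta)$ each point of $Q^n$ is alone on its edge. Then, for all $\lambda\ge-R$ and all $t$, the cuts defining $G^{n,\Lambda}(\lambda,t)$ and $\cG^\Lambda(\lambda,t)$ correspond under $\psi$. By (ii), these two collections are within $\eps+O(\delta)$ of each other.

Consider next the forests. With probability tending to one as $R\to\infty$, every cycle of $\cH$ carries a constant mark above $-R$. By (i), so does every cycle of $H^n$. The minimal spanning forest is obtained by deleting the heaviest edge of each cycle. So on both sides the additional cuts are at points with constant marks, in $Q$ and in $Q^n$. Such a point, with mark $l$, is the highest of a cycle exactly when adding it to the cuts $\{\xi(t)>l\}$ lowers the total surplus. By (i), this property is preserved by $\psi$. Thus (ii) applies to the forests too.

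Let $\eps\to0$ and $R\to\infty$. We obtain convergence for $D_\infty$ on $[-R_0,+\infty]\times[0,T]$, for every $R_0$. The limits are regular there, since they are uniformly approximated by step fields.

\emph{Convergence for $D_{a,b}$.} Take $a'\in(a_c,a)$ and $b'\in(b_c,b)$. All values of the discrete fields satisfy $\|\cdot\|_{a',b'}\le2N_{a',b'}(H^n)$, and this bound is tight by Lemma~\ref{lemm:tight}. By lower semicontinuity, the limit fields are almost surely bounded for $\|\cdot\|_{a',b'}$. So the convergence holds for $D_{a,b}$.

\emph{Low levels.} If $\lambda\le-R_0$, then $G^n(\lambda,t)\subset B(1-(R_0-T)\delta)$ for all $t\le T$. By Lemma~\ref{lemm:sub}, the latter graph has $\EE N\le C(R_0-T)^{-\kappa}$. So the discrete fields are uniformly small on $\{\lambda\le-R_0\}$. This bound passes to the limit fields on every interval $[-R_1,-R_0]$, and hence on $(-\infty,-R_0]$. Let $R_0\to\infty$.
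\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

Let $X^n$ be the pair of fields in the statement. For $\Lambda>\Lambda_0$, form $X^{n,\Lambda}$ from $(G^{n,\Lambda},F^{n,\Lambda})$, and $X^\Lambda$ from $(\cG^\Lambda,\cF^\Lambda)$, in the same way. By Proposition~\ref{prop:window}, $X^{n,\Lambda}\Rightarrow X^\Lambda$. We claim that
\begin{equation}\label{eq:trunc}
\lim_{\Lambda\to\infty}\limsup_{n\to\infty}\rho(X^n,X^{n,\Lambda})=0 .
\end{equation}
Suppose that $h<1$. For $\lambda\le\Lambda_n$, the two fields differ only by components outside $H^n$. These satisfy $N\le h$, by Lemma~\ref{lemm:above}(a). For $\lambda>\Lambda_n$, each of the two normalized forests is one main tree together with a remainder satisfying $N\le h$. The main trees are the subtrees of $M(t)$ on $\cC_t(z)$, for some $z\ge z_0$, and on $\cC_t(z_0)$. Their Hausdorff distance is at most $h$, by Lemma~\ref{lemm:above}(b). Their measures are close by Lemma~\ref{lemm:measure}. This proves \eqref{eq:trunc}.

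It follows that $(X^\Lambda)$ is Cauchy for $\rho$ as $\Lambda\to\infty$. So it has a limit $X$, and $X^n\Rightarrow X$. These limits are consistent as $\Lambda_0$ and $T$ increase, and they define $\cG$ and $\widehat\cF$. Each $\widehat\cF(\infty,t)$ is a limit of single trees of mass one with vanishing edge lengths. Hence it is an $\RR$-tree of mass one.

Finally, fix $\eta>0$ and consider the following property of a pair of collections: every component of the first at distance more than $\eta$ from $(\mathbf 0,0)$ is a component of the second. This property is closed. When $2h<\eta\wedge1$, it holds for $(G^n(\lambda,t),G^{n,\Lambda}(\lambda,t))$ for all $\lambda\le\Lambda_0$ and $t\le T$. Take a joint subsequential limit on a countable dense set of parameters. We obtain a coupling in which it holds for $(\cG,\cG^\Lambda)$ at all these parameters, with probability tending to one as $\Lambda\to\infty$. The nontrivial components of $\cG^\Lambda$ are $\RR$-graphs with $w=m\spl$, and they have positive mass by Lemma~\ref{lemm:pos}. So the same is true of $\cG$. \qed

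\section{Identification of the limit}\label{sec:id}

\subsection{Proof of Theorem~\ref{theo:id}}

By construction, $(\cG^\Lambda(\lambda-s,0))_{s\ge0}$ has the finite-dimensional laws of $\Frag(\cG^\Lambda(\lambda,0),\cdot)$. Letting $\Lambda\to\infty$ and using Theorem~\ref{theo:Ro}(i) gives (iii).

Let $\bX^n$ be $G^n(\lambda,0)$ with its edges replaced by segments. By Theorem~\ref{theo:main}, it converges in law to $\cG_\lambda$. Put $\Gamma^n=G^n(\lambda+T,0)$.

Call an edge of $\Gamma^n$ \emph{$\alpha$-deep} if it lies on a simple path and, along this path, is at distance more than $\alpha$ from both ends. For large $\Lambda$, Lemma~\ref{lemm:above} shows that with high probability all these edges belong to $H^n$. There they lie in the set $S^n$ of Theorem~\ref{theo:cut}. So their number is $O(1/\delta)$ in probability. Consequently,
\begin{equation}\label{eq:deep}
\begin{gathered}
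\text{if each edge of $\Gamma^n$ is selected with conditional probability $O(\delta)$,}\\
\text{then the number of selected $\alpha$-deep edges is tight.}
\end{gathered}
\end{equation}

We check the hypothesis of Theorem~\ref{theo:Ro}(ii). Up to an error $2\delta$, an arc in $\Coal_\delta(\bX^n_{\le\eta},T)$ or in $\Coal_0(\bX^n_{\le\eta},T)$ is no longer than some simple path of $\Gamma^n$ whose vertices all lie in $\bX^n_{\le\eta}$. Apply \eqref{eq:deep} to the edges of $\Gamma^n\setminus G^n(\lambda,0)$. It shows that every simple path of length $3\alpha$ contains a subpath within one component of $\bX^n$, whose length is bounded below in probability. With high probability this component lies in $H^n$, whose surplus is tight. By \eqref{eq:long}, its diameter is bounded below in probability. So is its mass, because $\bX^n\to\cG_\lambda$ for $D_\infty$ and $\cG_\lambda$ has no massless component. Hence, as $\eta\to0$, it becomes unlikely that such a path stays in $\bX^n_{\le\eta}$. This is the required hypothesis.

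Apart from loops and parallel edges of length $\delta$, the process $\Coal_\delta(\bX^n,s)$ is $G^n(\lambda+s,0)$. Comparing the limits in Theorems~\ref{theo:Ro} and~\ref{theo:main} gives (ii).

For (i), run $\CoalFrag(\bX^n,\cdot)$. Let $b_e$ be the first time at which the pair of ends of $e$ is chosen. For an edge $e$ of $\bX^n$, let $d_e$ be the time of its first cut. These are independent exponential variables of rates $r_e$ and $\delta$. Define
\[
\widetilde G^n(t)=\{e\in G^n(\lambda,0):d_e>t\}\cup\{e:b_e\le t\}.
\]
For $t\le T$ and $\Lambda>\lambda$, this is a subgraph of $G^n(\lambda,0)\cup\{e:b_e\le\Lambda+T-\lambda\}$, which has the law of $B(z_0)$. Given the latter graph, its edges behave independently. Up to $o(\delta)$ in total variation, an edge stays closed with probability $(\Lambda-\lambda)\delta$, opens during $ds$ with probability $\delta\,ds$, closes during $ds$ with probability $\delta\,ds$, and otherwise stays open.

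This is \eqref{eq:marks} read at level $\lambda$. So the proof of Proposition~\ref{prop:window} shows that the restriction of $\widetilde G^n$ to the heaviest component converges to $\cG^\Lambda(\lambda,\cdot)$. The rest is negligible as $\Lambda\to\infty$, by Lemma~\ref{lemm:above}(a). Hence $\widetilde G^n\Rightarrow\cG(\lambda,\cdot)$.

Up to massless pieces of length at most $\delta$, one obtains $\CoalFrag(\bX^n,t)$ from $\widetilde G^n(t)$ by contracting the edges with $b_e\le t$. This leaves the masses unchanged. It changes distances by at most $\delta$ times the largest number of contracted edges on a simple path. By \eqref{eq:deep}, this is at most $2\alpha+o(1)$ in probability, uniformly in $t\le T$, for every $\alpha>0$. So $\CoalFrag(\bX^n,\cdot)$ also converges to $\cG(\lambda,\cdot)$, and Theorem~\ref{theo:Ro}(ii) gives (i).

The last assertion follows by applying (ii) and (iii) to the pair $(\cG(\lambda,0),\cG(\lambda+s,0))$. \qed

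\subsection{Application to Erd\H{o}s--R\'enyi random graphs}

We prove Corollary~\ref{coro:ER}. Take $c_i=n^{-1/3}$, so that $a_c=3$ and $b_c=3/2$. The process in the statement is $G^n(\lambda_n,\cdot)$ for some $\lambda_n>\lambda$ with $\lambda_n\to\lambda$. A regular field is right-continuous in $\lambda$, uniformly in $t$. So Theorems~\ref{theo:main} and~\ref{theo:id} give the convergence when $a>3$ and $b>3/2$.

By Lemmas~\ref{lemm:tight} and~\ref{lemm:above}, $V_a(G^n(\lambda,0))$ is tight. Along an almost surely convergent realization, finitely many disjoint arcs of $\cG_\lambda$ are Hausdorff limits of disjoint simple paths. Length is lower semicontinuous under such limits, so $V_a(\cG_\lambda)<\infty$. The measure of $\cG_\lambda$ is diffuse \cite{ABGM}. Hence $\cG_\lambda\in\XX_a$, and Theorem~\ref{theo:Feller}(i) applies.

Conversely, let $\cC_v$ be the component of $v$ in $\cG(n,p(\lambda,n))$. Let $|\cC_v|$ be its number of vertices and $\Delta(\cC_v)$ its graph diameter. After rescaling,
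\[
\sum_\cC(\diam\cC)^3=\frac1n\sum_v\frac{\Delta(\cC_v)^3}{|\cC_v|},\qquad\sum_\cC m(\cC)^{3/2}=\frac1n\sum_v|\cC_v|^{1/2}.
\]
Restrict both averages to $|\cC_v|\le k$. By local convergence, they tend in probability to the corresponding expectations for a Poisson$(1)$ Galton--Watson tree. This tree has $j$ vertices with probability of order $j^{-3/2}$, and its diameter is then of order $\sqrt j$. So both expectations are at least $c\log k$. Therefore $\|\cG(n,p(\lambda,n))\|_{a,b}\to\infty$ in probability if $a\le3$ or $b\le3/2$, and convergence fails already at time $0$. \qed

\section{Perspectives}\label{sec:persp}

The conjectures of \cite{Ro} also concern percolation on the configuration model, which we have not treated. Theorem~\ref{theo:cut} makes no use of the multiplicative structure, but Section~\ref{sec:prelim}, Lemma~\ref{lemm:measure} and Section~\ref{sec:id} do.

Hypothesis (P) is more restrictive than the conditions of \cite{BDW}. It would be interesting to find the exact condition for convergence up to $\lambda=+\infty$. We expect $a_c$ and $b_c$ to be optimal for every $\gamma$, but we have proved this only for equal masses.

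In Theorem~\ref{theo:Feller}, hypothesis and conclusion use the same mode of convergence, namely convergence for $D_*$ with bounded $a$-variation. We have not produced a single complete metric with this property.

\end{document}
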